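\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Burau specializations of $\B_3$]
{Burau specializations and poles of $q$-rationals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morier-Genoud, Ovsienko and Veselov described the faithful complex
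specializations of the Burau representation of $\B_3$ in terms of the poles of
$q$-rationals, and deduced faithfulness outside an annulus. We give short,
self-contained proofs of both theorems. Each pole produces an explicit
commutator in the kernel, and an invariant disc keeps the poles away from the
origin. The disc gives the optimal annulus, with radii $\frac{3\pm\sqrt5}{2}$.
\end{abstract}

\maketitle

\section{Introduction}

Artin's braid group on three strands \cite{Artin} has the presentation
$$
\B_3=\langle\s_1,\s_2\mid\s_1\s_2\s_1=\s_2\s_1\s_2\rangle .
$$
Its reduced {\it Burau representation} \cite{Burau},
$\rho_3:\B_3\to\GL(2,\Z[t,t^{-1}])$, is given by
$$
\rho_3(\s_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},
\qquad
\rho_3(\s_2)=\begin{pmatrix}1&0\\t&-t\end{pmatrix},
$$
and is known to be faithful \cite{MaPe}. Substituting a number $t_0\in\C^*$ for
$t$ gives the {\it specialization} $\rho_3^{t_0}:\B_3\to\GL(2,\C)$, which may
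have a kernel. Bharathram and Birman \cite{BB} asked for which $t_0$ the kernel
is trivial. Real values of $t_0$ had been studied by Scherich \cite{Sch}.

Morier-Genoud, Ovsienko and Veselov \cite{MGOV} answered this question using the
{\it $q$-rationals} of \cite{MGO}. These are rational functions $[x]_q$ attached
to the numbers $x\in\Q$; the definition is recalled in Section~\ref{DefSec}. Let
$\Sigma$ be the set of all their poles in $\C^*$, and put
$\Sigma_*=\Sigma\cup\{1\}$.

\begin{thm}[\cite{MGOV}]\label{Thm1}
For $t_0\in\C^*$, the specialization $\rho_3^{t_0}$ is faithful if and only if
$-t_0\notin\Sigma_*$.
\end{thm}

The second main result of \cite{MGOV} is faithfulness outside the annulus
$3-2\sqrt2\le|t_0|\le3+2\sqrt2$. We prove the following stronger form of it.
Outside the closed annulus, this form was conjectured in \cite{MGOV} and first
proved by Elzenaar, Gong, Martin and Schillewaert \cite{EGMS}.

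\begin{thm}\label{Thm2}
The specialization $\rho_3^{t_0}$ is faithful whenever
$0<|t_0|\le\frac{3-\sqrt5}{2}$ or $|t_0|\ge\frac{3+\sqrt5}{2}$.
\end{thm}

The proof of Theorem~\ref{Thm1} in \cite{MGOV} uses the faithfulness of $\rho_3$,
the positivity of the coefficients of $q$-rationals, and the Kurosh subgroup
theorem. The annulus is then obtained from the root estimates of \cite{LMGOV}.
In \cite{EGMS}, a region of faithfulness larger than that of Theorem~\ref{Thm2}
is derived from Klein--Maskit combination bounds for Kleinian groups isomorphic
to free products of two cyclic groups. Another route to the same radii goes
through the work of Etingof and Ovsienko \cite{EO}, who bound the Taylor
coefficients of $[x]_q$ by comparing families of rooted trees.

The proofs below use none of these results. Apart from a classical normal form
for braids, which we reprove, they rest on two observations.

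First, a pole makes the matrix of some braid $\beta$ upper triangular. For
$a=\s_1$ and $b=\beta\s_1^{-1}\beta^{-1}$ this forces the relation $abba=baab$ in
the image, and one matrix entry shows that this relation fails in $\B_3$. The use
of triangular matrices is taken from \cite{Sch,MGOV}, where it leads to an
argument about solvable subgroups; the explicit relation replaces that argument.
Commutators of twists also serve as kernel elements in Bigelow's criterion
\cite[Theorem~6.1]{Big}. That criterion applies to any number of strands, but
requires a polynomial to vanish at both $t_0$ and $t_0^{-1}$.

Second, for $|q|\le\frac{3-\sqrt5}{2}$ the two maps that generate the
non-negative $q$-rationals preserve the disc whose radius is the golden ratio.
This is a ping-pong argument, as are those of \cite{EGMS}, and it is in the
spirit of the value sets used for continued fractions \cite{LW}. With this choice
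of disc it reduces to the triangle inequality.

\section{Burau matrices and $q$-rationals}\label{DefSec}

In this section we define the $q$-rationals and prove the two properties of their
poles that we need.

\subsection{The matrices}

Put $q=-t$, and write the Burau matrix of a braid $\beta$ as
$$
M_\beta(q)=\begin{pmatrix}\Rc_\beta(q)&*\\ \Sc_\beta(q)&*\end{pmatrix}.
$$
Its determinant is a power of $q$. The braids $\s_1$, $\s_2^{-1}$ and
$\Delta=\s_1\s_2\s_1$ have the matrices
$$
R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
L_q=\begin{pmatrix}1&0\\1&q^{-1}\end{pmatrix},\qquad
M_\Delta(q)=\begin{pmatrix}0&q\\-q^2&0\end{pmatrix},
$$
and $z=\Delta^2$ has the matrix $t^3\,\Id$.

The following lemma is a form of the classical isomorphism
$\B_3/\langle z\rangle\cong\PSL(2,\Z)$, and a version of it is used in
\cite{MGOV}. We include the standard argument; compare \cite{Alp}.

\begin{lem}\label{Stab}
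If $\Sc_\beta(1)=0$, then $\beta=z^m\s_1^k$ for some $m,k\in\Z$.
\end{lem}

\begin{proof}
Let $\gamma=\s_1\s_2$. The braid relation gives
$$
\gamma^3=\Delta^2=z,\qquad \s_1=\gamma^{-1}\Delta,\qquad
\s_2^{-1}=\gamma\Delta^{-1}.
$$
Hence $z$ is central, and modulo $z$ every braid is a word in which $\Delta$
alternates with $\gamma^{\pm1}$. Pair each $\gamma^{\pm1}$ with the $\Delta$ that
follows it, appending $\Delta^2$ if necessary. This gives
$\beta=z^m\Delta^{\varepsilon}w\Delta^{\delta}$, where
$\varepsilon,\delta\in\{0,1\}$ and $w$ is a possibly empty product of the letters
$\s_1$ and $\s_2^{-1}$.

The matrix $W=M_w(1)$ is a product of copies of $R_1$ and $L_1$. So its diagonal
entries are positive, $W_{21}>0$ if $\s_2^{-1}$ occurs in $w$, and $W_{12}>0$ if
$\s_1$ does. Multiplication by $M_\Delta(1)$ exchanges rows or columns up to
sign, so $\Sc_\beta(1)=\pm W_{2-\varepsilon,\,1+\delta}$. This vanishes only if
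$\beta=z^m\s_1^k$ or $\beta=z^m\Delta\s_2^{-k}\Delta=z^{m+1}\s_1^{-k}$.
\end{proof}

\subsection{The definition}

We let matrices act by linear-fractional transformations. The definition of
\cite{MGO}, in the form used in \cite{MGOV}, reads as follows.

\begin{defn}
For $x\in\Q$, choose a braid $\beta$ with $M_\beta(1)\cdot\infty=x$ and put
$$
[x]_q=M_\beta(q)\cdot\infty=\frac{\Rc_\beta(q)}{\Sc_\beta(q)}.
$$
\end{defn}

By Lemma~\ref{Stab}, two choices of $\beta$ differ by a right factor $z^m\s_1^k$.
The matrix of this factor fixes $\infty$, so $[x]_q$ does not depend on the
choice. Taking $\beta=\Delta$, and multiplying $\beta$ on the left by $\s_1$ or
$\s_2^{-1}$, we get
\begin{equation}\label{Rec}
[0]_q=0,\qquad [x+1]_q=1+q[x]_q,\qquad
\left[\frac{x}{x+1}\right]_q=\frac{q[x]_q}{1+q[x]_q}\quad(x\ne-1).
\end{equation}
By the Euclidean algorithm, every rational $x\ge0$ is obtained from $0$ by
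finitely many steps $x\mapsto x+1$ and $x\mapsto\frac{x}{x+1}$. Negative rationals
are then reached using $\s_1^{-1}$, so a suitable $\beta$ always exists.

\subsection{Two properties of the poles}

\begin{prop}\label{Pole}
A number $q_0\in\C^*$ lies in $\Sigma$ if and only if
$\Sc_\beta(q_0)=0\ne\Sc_\beta(1)$ for some braid $\beta$. In particular,
$\Sigma_*$ contains all roots of unity.
\end{prop}

\begin{proof}
The condition $\Sc_\beta(1)\ne0$ says that $M_\beta(1)\cdot\infty\in\Q$. Since
$M_\beta(q_0)$ is invertible, $\Rc_\beta$ and $\Sc_\beta$ do not both vanish at
$q_0$. This proves the first claim. For the second, take $\beta=\s_2^{-n}$, for
which $\Sc_\beta=1+q^{-1}+\dots+q^{1-n}$.
\end{proof}

Let $\varphi=\frac{1+\sqrt5}{2}$. Then $1+\varphi^{-1}=\varphi$,
$1-\varphi^{-1}=\varphi^{-2}$ and $\varphi^{\pm2}=\frac{3\pm\sqrt5}{2}$.

\begin{prop}\label{Disc}
For every rational $x\ge0$, the function $[x]_q$ has no pole in the disc
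$|q|\le\varphi^{-2}$, and satisfies $\bigl|[x]_q\bigr|\le\varphi$ there.
\end{prop}

\begin{proof}
If $|q|\le\varphi^{-2}$ and $|y|\le\varphi$, then $|qy|\le\varphi^{-1}$, and
therefore
$$
|1+qy|\le1+\varphi^{-1}=\varphi,
\qquad
\left|\frac{qy}{1+qy}\right|\le\frac{\varphi^{-1}}{1-\varphi^{-1}}=\varphi .
$$
The claim follows from \eqref{Rec} by induction, starting at $x=0$.
\end{proof}

\section{Proof of the main theorems}

Throughout this section $q_0=-t_0$, so that $\rho_3^{t_0}(\beta)=M_\beta(q_0)$.

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Suppose that $q_0\notin\Sigma_*$ and $M_\beta(q_0)=\Id$. Then $\Sc_\beta(q_0)=0$,
so $\Sc_\beta(1)=0$ by Proposition~\ref{Pole}, and $\beta=z^m\s_1^k$ by
Lemma~\ref{Stab}. The diagonal entries of $M_\beta(q_0)$ now give
$t_0^{3m}=t_0^{3m}q_0^k=1$. As $q_0$ is not a root of unity, $m=k=0$. Thus
$\rho_3^{t_0}$ is faithful.

If $q_0=1$, the kernel contains $z^2$. This braid is non-trivial because
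$\rho_3(z^2)=t^6\,\Id$.

Finally, let $q_0\in\Sigma$. Choose $\beta$ with $\Sc_\beta(q_0)=0$ and
$s=\Sc_\beta(1)\ne0$, and put
$$
a=\s_1,\qquad b=\beta\s_1^{-1}\beta^{-1}.
$$
Since $M_\beta(q_0)$ is upper triangular, so are $M_a(q_0)$ and $M_b(q_0)$, with
diagonals $(q_0,1)$ and $(q_0^{-1},1)$. The images of $ab$ and $ba$ are therefore
both of the form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, and
they commute. Hence
\begin{equation}\label{Rel}
\rho_3^{t_0}(ab^2a)=\rho_3^{t_0}(ba^2b).
\end{equation}
To see that $ab^2a\ne ba^2b$ in $\B_3$, evaluate at $q=1$ instead. With
$r=\Rc_\beta(1)$, the matrices of $a$ and $b$ become
$$
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1+rs&-r^2\\s^2&1-rs\end{pmatrix}.
$$
The lower left entry of $AB^2A$ is $2s^2$, while that of $BA^2B$ is $2s^2+2s^4$.
These differ because $s\ne0$, so $\rho_3^{t_0}$ is not faithful.
\end{proof}

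\begin{proof}[Proof of Theorem~\ref{Thm2}]
Conjugation by $\mathrm{diag}(-q,1)$ takes $R_q^{-1}$ to $R_{1/q}$ and $L_q^{-1}$
to $L_{1/q}$. So $\rho_3^{1/t_0}$ is conjugate to the composition of
$\rho_3^{t_0}$ with the automorphism $\s_i\mapsto\s_i^{-1}$, and we may assume
that $0<|q_0|\le\varphi^{-2}$. By \eqref{Rec}, the functions $[x]_q$ and
$[x+1]_q$ have the same poles in $\C^*$. Every point of $\Sigma$ is thus a pole of
some $[x]_q$ with $x\ge0$. Proposition~\ref{Disc} now gives $q_0\notin\Sigma_*$,
and Theorem~\ref{Thm1} applies.
\end{proof}

\begin{ex}
The braid $\beta=\s_2^{-2}\s_1\s_2^{-1}$ gives
$\left[\frac25\right]_q=\frac{q^2+q^3}{1+q+2q^2+q^3}$. By \eqref{Rel}, the
commutator of $ab$ and $ba$ is a non-trivial element of the kernel at each root
of $t^3-2t^2+t-1$.
\end{ex}

\section{Discussion}

We close with three remarks on what the argument gives.

$\bullet$ The faithfulness of $\rho_3$ itself was not used, and it follows from
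the existence of one faithful specialization.

$\bullet$ The radii in Theorem~\ref{Thm2} cannot be improved, as is already
visible for real $t$ (compare \cite{Sch}). The braid $\s_1\s_2^{-1}$ has infinite
order, since its matrix at $t=-1$ lies in $\SL(2,\Z)$ and has trace $3$. For
general $t$, this matrix has determinant $1$ and trace $1-t-t^{-1}$. It therefore
has finite order when $t+t^{-1}=1+2\cos\frac{\pi}{n}$ with $n\ge2$. As
$n\to\infty$, the two solutions of this equation tend to $\frac{3\pm\sqrt5}{2}$.

$\bullet$ By Proposition~\ref{Disc} and Cauchy's inequality, for rational $x\ge0$
the coefficient of $q^n$ in the Taylor series of $[x]_q$ has modulus at most
$\varphi^{2n+1}$. For irrational $x>0$, the series $[x]_q$ is defined in
\cite{MGOreal} as the coefficientwise limit of these Taylor series along rationals
tending to $x$, so it obeys the same bound. Its radius of convergence is thus at
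least $\frac{3-\sqrt5}{2}$. This inequality was conjectured in \cite{LMGOV} and
first proved in \cite[Theorem~1.1]{EO}. The main theorem of \cite{EO} is finer: for
$1<x<2$, the coefficients of $[x]_q$ are dominated in modulus by those of
$[\varphi]_q$. It implies the bound of Proposition~\ref{Disc} for these $x$. We do
not recover this domination theorem, nor the larger region of \cite{EGMS}.

\begin{thebibliography}{99}

\bibitem{Alp}
{\sc Alperin, R.C.}
\newblock $\mathrm{PSL}_2(\Z)=\Z_2*\Z_3$.
\newblock {\em Amer. Math. Monthly} {\bf 100} (1993), 385--386.

\bibitem{Artin}
{\sc Artin, E.}
\newblock Theorie der Z\"opfe.
\newblock {\em Abh. Math. Sem. Univ. Hamburg} {\bf 4} (1925), 47--72.

\bibitem{BB}
{\sc Bharathram, V., and Birman, J.}
\newblock On the Burau representation of $B_3$.
\newblock Early version of arXiv:2208.12378.

\bibitem{Big}
{\sc Bigelow, S.}
\newblock Does the Jones polynomial detect the unknot?
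\newblock {\em J. Knot Theory Ramifications} {\bf 11} (2002), 493--505;
arXiv:math/0012086.

\bibitem{Burau}
{\sc Burau, W.}
\newblock \"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen.
\newblock {\em Abh. Math. Sem. Univ. Hamburg} {\bf 11} (1936), 179--186.

\bibitem{EGMS}
{\sc Elzenaar, A., Gong, J., Martin, G.J., and Schillewaert, J.}
\newblock Bounding deformation spaces of Kleinian groups with two generators.
\newblock arXiv:2405.15970.

\bibitem{EO}
{\sc Etingof, P., and Ovsienko, V.}
\newblock Coefficients of $q$-real numbers: their combinatorial meaning and growth.
\newblock arXiv:2608.06761.

\bibitem{LMGOV}
{\sc Leclere, L., Morier-Genoud, S., Ovsienko, V., and Veselov, A.}
\newblock On radius of convergence of $q$-deformed real numbers.
\newblock {\em Mosc. Math. J.} {\bf 24} (2024), 1--19.

\bibitem{LW}
{\sc Lorentzen, L., and Waadeland, H.}
\newblock Continued Fractions with Applications.
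\newblock North-Holland, 1992.

\bibitem{MaPe}
{\sc Magnus, W., and Peluso, A.}
\newblock On a theorem of V. I. Arnol'd.
\newblock {\em Comm. Pure Appl. Math.} {\bf 22} (1969), 683--692.

\bibitem{MGO}
{\sc Morier-Genoud, S., and Ovsienko, V.}
\newblock $q$-deformed rationals and $q$-continued fractions.
\newblock {\em Forum Math. Sigma} {\bf 8} (2020), e13.

\bibitem{MGOreal}
{\sc Morier-Genoud, S., and Ovsienko, V.}
\newblock On $q$-deformed real numbers.
\newblock {\em Exp. Math.} {\bf 31} (2022), 652--660.

\bibitem{MGOV}
{\sc Morier-Genoud, S., Ovsienko, V., and Veselov, A.}
\newblock Burau representation of braid groups and $q$-rationals.
\newblock {\em Int. Math. Res. Not.} (2024), no.~10, 8618--8627;
arXiv:2309.04240.

\bibitem{Sch}
{\sc Scherich, N.}
\newblock Classification of the real discrete specializations of the Burau
representation of $B_3$.
\newblock {\em Math. Proc. Cambridge Philos. Soc.} {\bf 168} (2020);
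arXiv:1801.08203.

\end{thebibliography}

\end{document}
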